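\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ccat}{\mathcal{C}}
\newcommand{\dcat}{\mathcal{D}}
\newcommand{\gcat}{\mathcal{G}}
\newcommand{\pcat}{\mathcal{P}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\sSpc}{\mathrm{sSpc}}
\newcommand{\Set}{\mathrm{Set}}
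\newcommand{\Model}{\mathrm{Model}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Permutable theories]{Permutable theories and geometric realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balderrama and Pstr\k{a}gowski proved that the $\infty$-category of models of an infinitary Malcev theory is cocomplete, and that it is the free cocompletion of the theory under geometric realizations. We determine exactly which theories have this universal property. They are the \emph{permutable} theories, in which every object admits a finite chain of Hagemann--Mitschke co-operations. The Malcev condition is the case of a chain with one term. The proof rests on showing that geometric realization commutes with infinite products of $n$-permutable simplicial spaces, although these need not satisfy the Kan condition.

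We then show that cocompleteness can fail for other theories. We construct a discrete single-sorted theory whose $\infty$-category of models is not cocomplete and whose forgetful functor has no left adjoint. We also construct an $\infty$-category which is monadic over spaces but lacks pushouts. By contrast, we prove that the space-valued models of the theory of compact Hausdorff spaces do admit all small colimits. This answers the questions on colimits and monadicity raised by Balderrama and Pstr\k{a}gowski.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic principle of homotopical algebra is that a model of an algebraic theory should be the same thing as a formal simplicial resolution by free models. When the theory has operations of infinite arity, this principle depends on commuting geometric realizations past infinite products, which is not possible in general. Balderrama and Pstr\k{a}gowski \cite{BP} obtain the required commutation from the Kan condition, and they show that the Kan condition holds for all simplicial models exactly when the theory is Malcev.

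The Kan condition turns out to be more than is needed. In this paper we:
\begin{enumerate}
\item Give a necessary and sufficient equational condition for the principle to hold, strictly weaker than the Malcev condition;
\item Show that for a general theory even the existence of colimits of models can fail;
\item Show that colimits nonetheless exist for the theory of compact Hausdorff spaces.
\end{enumerate}

\subsection{Summary of results}

We use the language of \cite{BP}. A \emph{pretheory} is a locally small $\infty$-category $\pcat$ with small coproducts. It is a \emph{theory} if some small set of objects generates it under coproducts and retracts. A \emph{model} is a small presheaf $\pcat^\op\to\Spc$ which preserves small products, and $\nu\colon\pcat\to\Model_\pcat$ denotes the Yoneda embedding. One calls $\pcat$ \emph{Malcev} if every object of $\pcat^\op$ has a ternary operation $t$ with $t(x,y,y)\simeq x$ and $t(x,x,y)\simeq y$. Our starting point is the following result.

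\begin{theorem}[{\cite[Theorem 1.2.8]{BP}}]\label{thm:bp}
If $\pcat$ is a Malcev theory, then $\Model_\pcat$ has all small limits and colimits, and $\nu$ is the free cocompletion of $\pcat$ under geometric realizations.
\end{theorem}

We replace the single operation $t$ by a chain of operations, of a kind familiar from universal algebra.

\begin{definition}[\ref{def:permutable}, \ref{def:permutabletheory}]
An object $X$ of an $\infty$-category with finite products is \emph{$n$-permutable} if there are maps $p_1,\dots,p_{n-1}\colon X^3\to X$ with
\[
x\simeq p_1(x,y,y),\qquad p_j(x,x,y)\simeq p_{j+1}(x,y,y),\qquad p_{n-1}(x,x,y)\simeq y.
\]
It is \emph{permutable} if it is $n$-permutable for some $n\geq 2$. A pretheory $\pcat$ is \emph{permutable} if every object of $\pcat^\op$ is.
\end{definition}

The case $n=2$ is the Malcev condition. Our main theorem extends Theorem~\ref{thm:bp} to all $n$, and shows that no further extension of the universal property is possible.

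\begin{theorem}[\ref{thm:main}]\label{thm:intromain}
For a pretheory $\pcat$, the following are equivalent:
\begin{enumerate}
\item $\pcat$ is permutable;
\item $\Model_\pcat\subset\Fun(\pcat^\op,\Spc)$ is closed under geometric realizations;
\item $\nu\colon\pcat\to\Model_\pcat$ is the free cocompletion of $\pcat$ under geometric realizations;
\item Product-preserving functors $\pcat^\op\to\Set$ are closed under pointwise reflexive coequalizers.
\end{enumerate}
In this case $\Model_\pcat$ is cocomplete. If $\pcat$ is a theory, it is also complete.
\end{theorem}

In particular, the universal property depends only on the homotopy category $\h\pcat$, and it can be tested on set-valued models. There are permutable theories which are neither Malcev nor bounded (Example~\ref{ex:implication}). For these, even the cocompleteness of $\Model_\pcat$ is not covered by \cite{BP}.

The homotopical input is the next result. It plays the role that the equivalence between Malcev operations and the Kan condition \cite[Theorem 2.4.2]{BP} plays in Theorem~\ref{thm:bp}.

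\begin{theorem}[\ref{thm:products}, \ref{thm:objects}]\label{thm:introproducts}
If $\{X(i):i\in I\}$ is a family of $n$-permutable simplicial spaces, then
\[
\Big|\prod_{i\in I}X(i)\Big|\to\prod_{i\in I}|X(i)|
\]
is an equivalence. Conversely, let $X$ be an object of an $\infty$-category $\ccat$ with finite products. If realization preserves the countable power of $F(X)$ for every finite product-preserving functor $F$ from $\ccat$ to simplicial sets, then $X$ is permutable.
\end{theorem}

We cannot fill horns in this setting, so we bound the lengths of paths instead. The loop space of any $|X|$ is the colimit of the realizations of simplicial spaces $\Omega_mX$ of zigzag loops of length $2m$. For $n$-permutable $X$ we prove that
\[
\pi_{k+1}|X|\cong\im\big(\pi_k|\Omega_{n-1}X|\to\pi_k|\Omega_{2n-2}X|\big).
\]
The right side involves no colimit over $m$, and the objects $\Omega_mX$ are again $n$-permutable. This allows an induction on $k$.

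As an application, we show that in any cocomplete $\infty$-category the projectivity of the countable copower of an object already forces the projectivity of all its copowers (Proposition~\ref{prop:copowers}). We also characterize the $\infty$-categories of models of permutable theories (Theorem~\ref{thm:recognition}).

It remains to ask whether the cocompleteness assertion of Theorem~\ref{thm:bp} holds for all theories. This is the first part of \cite[Question 1.3.1]{BP}. The other two parts ask whether the models of a theory are always monadic over a power of $\Spc$, and whether such monadic $\infty$-categories are always cocomplete. The corresponding statements for sets are true. For spaces, all three are false.

\begin{theorem}[\ref{thm:badtheory}, \ref{thm:badmonad}]
\leavevmode
\begin{enumerate}
\item There is a discrete theory $\pcat$, generated by one object $P$, such that the tensor $S^k\otimes\nu P$ does not exist in $\Model_\pcat$ for any $k\geq1$. In particular, $\Model_\pcat$ is not cocomplete and evaluation at $P$ is not monadic.
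\item There is an $\infty$-category monadic over $\Spc$ which does not admit all pushouts.
\end{enumerate}
\end{theorem}

The same question singles out the theory of compact Hausdorff spaces as its motivating case. This theory is neither bounded nor permutable, but here the answer is positive.

\begin{theorem}[\ref{thm:chaus}]
Let $\pcat$ be the category of Stone--\v{C}ech compactifications of sets. Then $\Model_\pcat$ is cocomplete and monadic over $\Spc$.
\end{theorem}

Thus permutability is sufficient but not necessary for cocompleteness. We do not have an equational characterization of the theories whose models are cocomplete.

\subsection{Relation to earlier work}

The use of the Kan condition for infinitary theories goes back to Quillen \cite[II.4]{Qui}. The universal property of Theorem~\ref{thm:bp} was proved by Lurie for theories of cogroup objects \cite[\S4.2]{DAG}, by Balderrama under a stricter form of the Malcev condition \cite{Bal}, and in the form stated in \cite{BP}. Our deduction of the universal property from closure under realizations follows \cite[\S4.2]{BP}.

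The operations $p_j$ are due to Hagemann and Mitschke \cite{HM}, who proved that they characterize the varieties with $n$-permutable congruences. The formulas by which we reverse and shorten paths in Lemma~\ref{lem:shorten} are the classical ones for reflexive relations in such varieties; see \cite{HM,RV}. At the level of $\pi_0$, Theorem~\ref{thm:introproducts} is close to known characterizations of $n$-permutability by tolerances and reflexive digraphs, such as \cite[Corollary 4.4]{Lip} and \cite{GMZ}. Marmolejo and Menni \cite{MM} study simplicial sets whose powers are preserved by $\pi_0$. The main new point here is the treatment of higher homotopy groups, with operations that carry no coherence. Zigzag path objects go back at least to Hoff \cite{Hof}, and the descent argument in Proposition~\ref{prop:loops} is the one underlying Quillen's Theorem B and Rezk's realization fibrations \cite{Rez}.

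Categories monadic over sets are cocomplete by a theorem of Linton \cite{Lin}. Our first counterexample is modeled on the work of Bowler, Goncharov, Levy and Schr\"oder \cite{BGLS}, who disprove the existence of tensor products of monads by exhibiting arbitrarily large algebras with a fixed set of generators. We need such a family consisting of abelian group objects, and we construct one directly. Our second counterexample adapts to spaces the idea of Ad\'amek's example over graphs \cite{Ada}. Finally, Clausen \cite{Cla} describes connected condensed anima with compact Hausdorff homotopy groups as pro-objects. Our approximation by metrizable objects in \S\ref{ssec:chaus} is in a similar spirit, but does not use his result.

\subsection{Conventions}

Our size conventions are those of \cite{BP}; in particular, $\infty$-categories are locally small unless they are presheaf categories. We write $\Psh(\pcat)$ for the $\infty$-category of small presheaves. On a theory, every product-preserving presheaf is small, and so $\Model_\pcat$ is complete \cite[Theorem 3.4.2, Corollary 3.4.3]{BP}.

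We write $\sSpc=\Fun(\Delta^\op,\Spc)$, and $\sSpc_\ast$ for its pointed objects. Simplicial sets, including nerves of posets, are regarded as levelwise discrete simplicial spaces. Geometric realization $|{-}|\colon\sSpc\to\Spc$ preserves colimits and finite products. For a set or space $S$, we write $S\otimes P$ for the colimit of the constant $S$-indexed diagram at $P$. An object $P$ is \emph{projective} if $\map(P,-)$ preserves geometric realizations.

\section{Simplicial spaces and Hagemann--Mitschke operations}

The goal of this section is Theorem~\ref{thm:introproducts}. We introduce permutable objects in \S\ref{ssec:hm}. In \S\ref{ssec:zigzags} we describe the loop space of the realization of an arbitrary simplicial space. We combine the two in \S\ref{ssec:products}, and prove the converse in \S\ref{ssec:converse}.

\subsection{Permutable objects}\label{ssec:hm}

\begin{definition}\label{def:permutable}
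Let $\ccat$ be an $\infty$-category with finite products and let $n\geq2$. An object $X\in\ccat$ is \emph{$n$-permutable} if there are maps $p_1,\dots,p_{n-1}\colon X^3\to X$ such that the following equalities of maps $X^2\to X$ hold in $\h\ccat$:
\begin{equation}\label{eq:hm}
\begin{gathered}
x=p_1(x,y,y),\qquad p_{n-1}(x,x,y)=y,\\
p_j(x,x,y)=p_{j+1}(x,y,y)\quad\text{for }1\leq j\leq n-2.
\end{gathered}
\end{equation}
We call the $p_j$ \emph{Hagemann--Mitschke operations}. We say that $X$ is \emph{permutable} if it is $n$-permutable for some $n$.
\end{definition}

\begin{lemma}\label{lem:closure}
Every $n$-permutable object is $(n+1)$-permutable. The $n$-permutable objects are closed under retracts and under all products that exist, and they are preserved by finite product-preserving functors.
\end{lemma}
\begin{proof}
For the first claim, take $p_n$ to be the third projection. If $r\circ i\simeq\id$ exhibits a retract, use the operations $r\circ p_j\circ i^3$. On a product, define the operations factorwise. The last claim is clear.
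\end{proof}

No coherence is imposed on the homotopies in (\ref{eq:hm}). They can nevertheless be chosen to respect a basepoint. The following lemma is the analogue of \cite[Proposition 2.4.5(9)]{BP}, whose proof uses the Kan condition.

\begin{lemma}\label{lem:pointed}
Let $A\to X$ be a map in $\ccat$. If $X$ is $n$-permutable in $\ccat$, then it is $n$-permutable in $\ccat_{A/}$.
\end{lemma}
\begin{proof}
The functor $\ccat_{X/}\to\ccat_{A/}$ preserves products, so we may assume that $A\to X$ is the identity. Put $M_k=\map_\ccat(X^k,X)$. The corresponding mapping space in $\ccat_{X/}$ is the fibre $M_k'$ over $\id_X$ of the map $M_k\to M_1$ which restricts to the diagonal.

Setting $x=y$ in (\ref{eq:hm}) gives $p_j(x,x,x)=x$ for all $j$. Hence each $p_j$ lifts to $M_3'$. To see that any such lifts satisfy (\ref{eq:hm}), it suffices to prove that $\pi_0M_2'\to\pi_0M_2$ is injective.

Given $f\in M_2'$, the map $M_1\to M_2$ defined by $g\mapsto g\circ f$ sends $\id_X$ to $f$ and is a section of $M_2\to M_1$. Therefore $\pi_1(M_2,f)\to\pi_1(M_1,\id_X)$ is surjective. As this holds for every $f$, injectivity follows from the exact sequence of the fibration.
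\end{proof}

\subsection{Zigzag loops}\label{ssec:zigzags}

\begin{notation}
Let $J_m$ be the nerve of the poset
\[
0\to1\leftarrow2\to\cdots\leftarrow2m.
\]
For $X\in\sSpc$, let $X^{J_m}$ be the internal mapping object, and let $s,t\colon X^{J_m}\to X$ be the evaluations at $0$ and $2m$. Gluing zigzags end to end gives
\[
X^{J_{m+m'}}\simeq X^{J_m}\times_XX^{J_{m'}}.
\]
Appending a constant zigzag defines a map $\iota\colon X^{J_m}\to X^{J_{m+1}}$ over $X\times X$.

If $X$ is pointed, then $X^{J_m}$ is pointed by the constant zigzag. We write $\Omega_mX$ for the fibre of $(s,t)\colon X^{J_m}\to X\times X$. The functor $\Omega_m\colon\sSpc_\ast\to\sSpc_\ast$ preserves all products. We use the same name for a pointed map over $X\times X$ and for the map it induces on fibres.
\end{notation}

The minimum and maximum of integers define maps $\min,\max\colon J_m\times J_m\to J_m$. Indeed, when one variable is fixed, they either preserve or collapse each edge in the other.

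\begin{lemma}\label{lem:homotopy}
For any $Z\in\sSpc_\ast$, the maps $|s|,|t|\colon|Z^{J_m}|\to|Z|$ are homotopic as pointed maps.
\end{lemma}
\begin{proof}
The map $\min$ is a homotopy, parametrized by $J_m$, from the constant map at $0$ to the identity of $J_m$. Since $|J_m|$ is contractible, the inclusion of constant zigzags $Z\to Z^{J_m}$ realizes to an equivalence. Both $s$ and $t$ are pointed retractions of this inclusion.
\end{proof}

\begin{proposition}\label{prop:loops}
There is an equivalence
\[
\colim_m|\Omega_mX|\simeq\Omega|X|,
\]
natural in $X\in\sSpc_\ast$, where the colimit is formed along the maps $\iota$.
\end{proposition}
\begin{proof}
Let $T_m$ be the fibre of $s\colon X^{J_m}\to X$ and let $T=\colim_mT_m$. We regard these as objects over $X$ by means of $t$. The map $\min$ contracts each $T_m$, so $|T|$ is contractible. For a simplex $\sigma\colon\Delta^b\to X$, write $T_{m,\sigma}$ and $T_\sigma$ for the pullbacks along $\sigma$. Colimits in $\sSpc$ are universal, so $T_\sigma\simeq\colim_mT_{m,\sigma}$. In particular, the fibre of $T$ over the basepoint is $\colim_m\Omega_mX$. It therefore suffices to show that $|T_\sigma|$ is the fibre of $|T|\to|X|$ for each vertex $\sigma$.

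We first claim that for any $\sigma\colon\Delta^b\to X$ and any vertex $v$ of $\Delta^b$, the map $|T_{\sigma(v)}|\to|T_\sigma|$ is an equivalence. Let $W=(\Delta^b)^{J_1}$ be the poset of triples $u_0\leq u_1\geq u_2$ in $[b]$, and let $W_v\subset W$ be defined by $u_2=v$. Using the projection $u_0$, form
\[
V_m=T_{m,\sigma}\times_{\Delta^b}W,\qquad V_{m,v}=T_{m,\sigma}\times_{\Delta^b}W_v.
\]
The inequalities
\[
(u_0,u_1,u_2)\leq(u_0,b,b),\qquad(u_0,u_1,v)\leq(u_0,b,v)
\]
deform $W$ and $W_v$, fibrewise over $\Delta^b$, onto sections of $u_0$. Hence the projections of $V_m$ and $V_{m,v}$ to $T_{m,\sigma}$ realize to equivalences. It follows that $|V_{m,v}|\to|V_m|$ is an equivalence.

Now regard $V_m$ as an object over $\Delta^b$ by means of $u_2$. The map $\iota$ factors over $\Delta^b$ as $T_{m,\sigma}\to V_m\to T_{m+1,\sigma}$. Here the first map adjoins a constant triple, and the second appends to a zigzag the image of the triple under $\sigma$. Pulling this factorization back along $v$ gives a commutative diagram
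\[
\begin{tikzcd}
T_{m,\sigma(v)}\ar[r]\ar[d]&V_{m,v}\ar[r]\ar[d]&T_{m+1,\sigma(v)}\ar[d]\\
T_{m,\sigma}\ar[r]&V_m\ar[r]&T_{m+1,\sigma}.
\end{tikzcd}
\]
These diagrams splice to a single sequence of arrows. Its colimit $T_{\sigma(v)}\to T_\sigma$ is thus also the colimit of the arrows $V_{m,v}\to V_m$, and the claim follows.

By two-out-of-three, the functor $\sigma\mapsto|T_\sigma|$ inverts every morphism in the $\infty$-category of simplices of $X$. We have $X\simeq\colim_\sigma\Delta^b$ and $T\simeq\colim_\sigma T_\sigma$, so $|T|\to|X|$ is the colimit of the maps $|T_\sigma|\to\ast$. By descent in $\Spc$ \cite[Theorem 6.1.3.9]{HTT}, its fibre at $\sigma$ is $|T_\sigma|$.
\end{proof}

The next lemma says that a procedure for modifying zigzags, if it fixes endpoints and the basepoint, becomes trivial after a controlled number of stabilizations.

\begin{lemma}\label{lem:rigid}
Let $X\in\sSpc_\ast$, and let $f$ be an endomorphism of $X^{J_m}$ in $(\sSpc_\ast)_{/X\times X}$. Then the maps
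\[
\iota^m\circ f,\ \iota^m\colon\Omega_mX\to\Omega_{2m}X
\]
have pointed homotopic realizations.
\end{lemma}
\begin{proof}
Write $\sim$ for the relation of having pointed homotopic realizations. Let $\mu\colon\Omega_mX\times\Omega_mX\to\Omega_{2m}X$ be concatenation, so that $\iota^m=\mu(\id,\ast)$. Define $\kappa\colon J_m\times J_{2m}\to J_m$ by
\[
\kappa(\tau,a)=\min(\tau,a),\qquad\kappa(\tau,2m+a)=\max(\tau,a)\qquad(0\leq a\leq2m).
\]
The two formulas agree on their overlap, and $\kappa(\tau,0)=0$ and $\kappa(\tau,4m)=2m$ for all $\tau$. Thus $\kappa$ induces a pointed map $\Omega_mX\to(\Omega_{2m}X)^{J_m}$. Its values at $\tau=0$ and $\tau=2m$ are $\mu(\ast,\id)$ and $\mu(\id,\ast)$. By Lemma~\ref{lem:homotopy}, we have $\mu(\ast,\id)\sim\mu(\id,\ast)$.

Since $f$ lies over $X\times X$, we may form the pointed endomorphism $F=f\times_X\id$ of $X^{J_{2m}}\simeq X^{J_m}\times_XX^{J_m}$. It preserves the initial, middle and final vertices. It therefore induces an endomorphism of $\Omega_{2m}X$ with $F\circ\mu\simeq\mu\circ(f\times\id)$ as pointed maps. Using that $f$ is pointed, we find
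\[
\iota^m\circ f\simeq F\circ\mu(\id,\ast)\sim F\circ\mu(\ast,\id)\simeq\mu(\ast,\id)\sim\iota^m.\qedhere
\]
\end{proof}

\subsection{Realizations of infinite products}\label{ssec:products}

Throughout this subsection we fix $n\geq2$ and put $\ell=n-1$.

\begin{lemma}\label{lem:shorten}
Let $\dcat$ be either $\sSpc$ or $\sSpc_\ast$, and let $X\in\dcat$ be $n$-permutable. For every $m\geq1$ there is a map $r_m\colon X^{J_m}\to X^{J_\ell}$ in $\dcat_{/X\times X}$.
\end{lemma}
\begin{proof}
For $A,B\in\dcat_{/X\times X}$, write $A\leq B$ if there exists a map $A\to B$. Write $AB=A\times_XB$ for the composite of spans. This composition is associative and respects $\leq$. Let $E=X^{\Delta^1}$, and let $\bar E$ be the same object with source and target interchanged. Then $X^{J_m}\simeq(E\bar E)^m$, where powers denote composites. Constant edges give $X\leq\bar E$, and hence $E\leq E\bar E$.

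A map to $E^\ell$ with prescribed endpoints consists of $\ell$ maps to $E$, together with $\ell+1$ homotopies matching up their endpoints. No further coherence is involved. We may therefore construct such maps by formulas, using chosen homotopies in $\dcat$ for (\ref{eq:hm}). Each $p_j$ acts on $E$ compatibly with source and target. In the formulas below, a vertex also denotes the constant edge at that vertex.

Given an edge $e\colon a\to b$, consider the edges
\[
p_j(b,e,a)\colon p_j(b,a,a)\to p_j(b,b,a)\qquad(1\leq j\leq\ell).
\]
By (\ref{eq:hm}) they form a directed path from $b$ to $a$. Thus $\bar E\leq E^\ell$.

Given edges $e_j\colon a_{j-1}\to a_j$ for $1\leq j\leq\ell+1$, consider the edges
\[
p_j(e_j,a_j,e_{j+1})\colon p_j(a_{j-1},a_j,a_j)\to p_j(a_j,a_j,a_{j+1})\qquad(1\leq j\leq\ell).
\]
By (\ref{eq:hm}) they form a directed path from $a_0$ to $a_{\ell+1}$. Thus $E^{\ell+1}\leq E^\ell$.

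Combining these relations gives
\[
(E\bar E)^m\leq E^{(\ell+1)m}\leq E^\ell\leq(E\bar E)^\ell.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:image}
Let $X$ be a pointed simplicial space whose underlying simplicial space is $n$-permutable. For every $k\geq0$, the natural map $\pi_k|\Omega_{2\ell}X|\to\pi_{k+1}|X|$ restricts to a bijection
\[
\im\big(\pi_k|\Omega_\ell X|\to\pi_k|\Omega_{2\ell}X|\big)\cong\pi_{k+1}|X|.
\]
\end{proposition}
\begin{proof}
Put $A_m=\pi_k|\Omega_mX|$, so that $\pi_{k+1}|X|=\colim_mA_m$ by Proposition~\ref{prop:loops}. By Lemma~\ref{lem:pointed}, $X$ is $n$-permutable in $\sSpc_\ast$. We may therefore choose the maps $r_m$ of Lemma~\ref{lem:shorten} to be pointed.

For surjectivity, let $a\in A_m$ with $m\geq\ell$. Apply Lemma~\ref{lem:rigid} to the endomorphism $\iota^{m-\ell}r_m$ of $X^{J_m}$. It shows that $a$ and $r_m(a)\in A_\ell$ have the same image in $A_{2m}$.

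For injectivity, suppose that $a,a'\in A_\ell$ have the same image in some $A_m$. Apply Lemma~\ref{lem:rigid} to the endomorphism $r_m\iota^{m-\ell}$ of $X^{J_\ell}$. In $A_{2\ell}$ we obtain
\[
\iota^\ell(a)=\iota^\ell r_m\iota^{m-\ell}(a)=\iota^\ell r_m\iota^{m-\ell}(a')=\iota^\ell(a').\qedhere
\]
\end{proof}

Note that the bijection in Proposition~\ref{prop:image} does not depend on the choice of operations. It is natural in all pointed maps between $n$-permutable simplicial spaces.

\begin{theorem}\label{thm:products}
Let $\{X(i):i\in I\}$ be a small family of $n$-permutable simplicial spaces. Then $|\prod_iX(i)|\to\prod_i|X(i)|$ is an equivalence.
\end{theorem}
\begin{proof}
Put $X=\prod_iX(i)$, which is $n$-permutable by Lemma~\ref{lem:closure}. Every component of $|X|$ contains a vertex of $X$. It thus suffices to prove that
\[
\pi_k|X|\to\prod_i\pi_k|X(i)|
\]
is bijective for all $k\geq 0$, with any vertex as basepoint when $k\geq1$. We argue by induction on $k$, for all families at once.

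For $k=0$, surjectivity is clear. Suppose that vertices $x=(x_i)$ and $y=(y_i)$ have the same image. Then $x_i$ and $y_i$ are joined by a finite chain of edges in $X(i)$. After inserting degenerate edges, this chain is a vertex of $X(i)^{J_{m_i}}$ for some $m_i\geq1$. By Lemma~\ref{lem:shorten}, we may take $m_i=\ell$ for all $i$. These zigzags assemble to a vertex of $X^{J_\ell}$ joining $x$ to $y$.

For the inductive step, fix a vertex of $X$, and use it to point each $X(i)$. By Lemmas~\ref{lem:pointed} and~\ref{lem:closure}, each $\Omega_mX(i)$ is $n$-permutable. Since $\Omega_mX\simeq\prod_i\Omega_mX(i)$, the inductive hypothesis gives
\[
\pi_k|\Omega_mX|\cong\prod_i\pi_k|\Omega_mX(i)|
\]
for all $m$. Images of maps of sets commute with products. Applying Proposition~\ref{prop:image} to $X$ and to each $X(i)$ now gives the statement for $k+1$.
\end{proof}

\begin{corollary}\label{cor:products}
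Let $\{X(i):i\in I\}$ be a small family of simplicial spaces whose product is permutable. Then $|\prod_iX(i)|\to\prod_i|X(i)|$ is an equivalence.
\end{corollary}
\begin{proof}
If some $X(i)$ has no vertex, then it is empty and so are both sides. Otherwise every $X(i)$ is a retract of the product. All the $X(i)$ are then $n$-permutable for the same $n$, and Theorem~\ref{thm:products} applies.
\end{proof}

\subsection{The converse}\label{ssec:converse}

A single simplicial set is enough to detect permutability. Let $R$ be the ray $0\to1\to2\to\cdots$, with no nondegenerate simplices of dimension above one. Thus $R_0=\NN$, and the two ends of any edge $e\in R_1$ satisfy $|d_0e-d_1e|\leq1$. Applying a functor $\Phi\colon\Set\to\Set$ levelwise gives a simplicial set $\Phi(R)$.

\begin{lemma}\label{lem:ray}
Let $X$ be an object of an $\infty$-category $\ccat$ with finite products. Let $\Phi\colon\Set\to\Set$ be a functor whose restriction to finite sets is $S\mapsto\pi_0\map_\ccat(X^S,X)$. If
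\[
\pi_0|\Phi(R)^\NN|\to(\pi_0|\Phi(R)|)^\NN
\]
is injective, then $X$ is permutable.
\end{lemma}
\begin{proof}
For $s\in S$, let $\xi_s\in\Phi(S)$ be the image of $\id_X\in\Phi(\pt)$ under $s\colon\pt\to S$. The vertices $\xi_m\in\Phi(R_0)$ all lie in the same component of $\Phi(R)$. By assumption, the vertices $(\xi_0)_{m\in\NN}$ and $(\xi_m)_{m\in\NN}$ of $\Phi(R)^\NN$ are then joined by a chain of $\ell$ edges, of arbitrary orientations, for some $\ell\geq1$. Projecting to the coordinate $m=\ell+1$, we obtain vertices
\[
\xi_0=u_0,\ u_1,\ \dots,\ u_\ell=\xi_{\ell+1}\in\Phi(R_0)
\]
and edges $w_j\in\Phi(R_1)$ whose ends are $u_{j-1}$ and $u_j$.

For a subset $A\subset S$, let $\chi_A\colon S\to\{x,y\}$ take the value $x$ on $A$ and $y$ elsewhere. Define binary operations on $X$ by
\[
v_j=\Phi(\chi_{\{0,\dots,j\}})(u_j)\in\Phi(\{x,y\}).
\]
Then $v_0$ is the projection $x$, and $v_\ell$ is the projection $y$.

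Fix $1\leq j\leq\ell$. Write $u_{j-1}=\Phi(d)(w_j)$ and $u_j=\Phi(d')(w_j)$, where $\{d,d'\}=\{d_0,d_1\}$. Consider the subsets
\[
A=d^{-1}\{0,\dots,j-1\},\qquad B=(d')^{-1}\{0,\dots,j\}
\]
of $R_1$. Since $d$ and $d'$ differ by at most one, $A\subset B$. Let $c\colon R_1\to\{1,2,3\}$ take the value $1$ on $A$, the value $2$ on $B\setminus A$, and the value $3$ elsewhere. The ternary operation $p_j=\Phi(c)(w_j)$ satisfies
\[
p_j(x,y,y)=\Phi(\chi_A)(w_j)=v_{j-1},\qquad p_j(x,x,y)=\Phi(\chi_B)(w_j)=v_j.
\]
Hence $p_1,\dots,p_\ell$ are Hagemann--Mitschke operations.
\end{proof}

\begin{theorem}\label{thm:objects}
Let $\ccat$ be an $\infty$-category with finite products. For $X\in\ccat$, the following are equivalent:
\begin{enumerate}
\item $X$ is permutable;
\item For every finite product-preserving functor $F\colon\ccat\to\sSpc$ and every set $I$, the map $|F(X)^I|\to|F(X)|^I$ is an equivalence;
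\item For every finite product-preserving functor $F\colon\ccat\to\Fun(\Delta^\op,\Set)$, the map $\pi_0|F(X)^\NN|\to(\pi_0|F(X)|)^\NN$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma~\ref{lem:closure} and Theorem~\ref{thm:products}, and (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). For $Y\in\ccat$, extend the functor $S\mapsto\pi_0\map_\ccat(X^S,Y)$ from finite sets to a functor $\Phi_Y$ on all sets by filtered colimits. Then $F(Y)=\Phi_Y(R)$ preserves finite products in $Y$, and Lemma~\ref{lem:ray} applies to $\Phi_X$.
\end{proof}

\section{Permutable theories}

We now apply these results to theories. We prove the main theorem in \S\ref{ssec:universal}, and derive its consequences for projective objects in \S\ref{ssec:projective}. In \S\ref{ssec:comparison} we compare permutable theories with Malcev theories.

\subsection{The universal property}\label{ssec:universal}

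\begin{definition}\label{def:permutabletheory}
A pretheory $\pcat$ is \emph{permutable} if each of its objects is permutable in $\pcat^\op$.
\end{definition}

The integer $n$ is allowed to depend on the object. If $\pcat$ is generated by finitely many objects, then by Lemma~\ref{lem:closure} it is enough to check the generators, and one $n$ works for all objects.

\begin{recollection}
A functor $\pcat\to\ccat$ is the \emph{free cocompletion under geometric realizations} if $\ccat$ admits geometric realizations and, for every $\dcat$ which admits them, restriction identifies realization-preserving functors $\ccat\to\dcat$ with arbitrary functors $\pcat\to\dcat$. Let $\pcat^\sigma\subset\Psh(\pcat)$ be the closure of the representables under geometric realizations. Then $\pcat\to\pcat^\sigma$ has this property \cite[Remark 5.3.5.9]{HTT}.
\end{recollection}

\begin{theorem}\label{thm:main}
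For a pretheory $\pcat$, the following are equivalent:
\begin{enumerate}
\item $\pcat$ is permutable;
\item $\Model_\pcat\subset\Fun(\pcat^\op,\Spc)$ is closed under geometric realizations;
\item $\nu\colon\pcat\to\Model_\pcat$ is the free cocompletion of $\pcat$ under geometric realizations;
\item Product-preserving functors $\pcat^\op\to\Set$ are closed under pointwise reflexive coequalizers.
\end{enumerate}
In this case the inclusion $\Model_\pcat\subset\Psh(\pcat)$ has a left adjoint, and so $\Model_\pcat$ is cocomplete.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2 and 4). Let $X_\bullet$ be a simplicial object in product-preserving presheaves, and let $P=\coprod_iP_i$ in $\pcat$. The functor $Q\mapsto X_\bullet(Q)$ from $\pcat^\op$ to $\sSpc$ preserves products. Hence $X_\bullet(P)\simeq\prod_iX_\bullet(P_i)$ is permutable. By Corollary~\ref{cor:products}, the pointwise realization of $X_\bullet$ preserves products. Small presheaves are closed under small colimits, so this proves (2).

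For (4), extend a reflexive pair to a simplicial object by taking its coskeleton. The pointwise coequalizer is $\pi_0$ of the pointwise realization, and $\pi_0$ preserves products.

(2 or 4)$\Rightarrow$(1). Fix $P\in\pcat$, and consider the simplicial object $R_\bullet\otimes P$ of $\pcat$. Either assumption implies that the functor
\[
Q\mapsto\pi_0|\map_\pcat(Q,R_\bullet\otimes P)|
\]
preserves products: it is $\pi_0$ of a realization of representables, and it is also the coequalizer of the reflexive pair $\pi_0\nu(R_1\otimes P)\rightrightarrows\pi_0\nu(R_0\otimes P)$. Taking $Q=\NN\otimes P$ verifies the hypothesis of Lemma~\ref{lem:ray} for the object $P\in\pcat^\op$ and the functor $\Phi(S)=\pi_0\map_\pcat(P,S\otimes P)$.

(2)$\Rightarrow$(3). We follow \cite[Lemma 4.2.1]{BP}. Every small presheaf $X$ is the realization of a simplicial presheaf $X_\bullet$ whose terms are small coproducts of representables \cite[Lemma 5.5.8.13]{HTT}. For such a coproduct, the map $\coprod_i\nu P_i\to\nu(\coprod_iP_i)$ is initial among maps to models. By functoriality of these reflections, we obtain a simplicial object $P_\bullet$ of $\pcat$ and a map $X\to|\nu P_\bullet|$ which induces an equivalence on mapping spaces into every model.

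By (2), the target of this map is a model. This constructs the left adjoint. If $X$ is itself a model, then $X\simeq|\nu P_\bullet|$. Together with (2), this shows that $\Model_\pcat=\pcat^\sigma$.

(3)$\Rightarrow$(2). By uniqueness of free cocompletions, there is an equivalence $\Model_\pcat\simeq\pcat^\sigma$ under $\pcat$. Representables are projective in $\pcat^\sigma$, and hence in $\Model_\pcat$. Since $\nu P$ corepresents evaluation at $P$, realizations in $\Model_\pcat$ are computed pointwise.
\end{proof}

\subsection{Projective objects}\label{ssec:projective}

The argument also gives information about projective objects in arbitrary cocomplete $\infty$-categories.

\begin{proposition}\label{prop:copowers}
For an object $P$ of a cocomplete $\infty$-category $\dcat$, the following are equivalent:
\begin{enumerate}
\item $\NN\otimes P$ is projective;
\item $P$ is projective, and is permutable in $\dcat^\op$;
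\item $I\otimes P$ is projective for every set $I$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). The object $P$ is a retract of $\NN\otimes P$, so it is projective. For $Y=\map_\dcat(P,R_\bullet\otimes P)$, projectivity of both objects gives $|Y^\NN|\simeq|Y|^\NN$. Now apply Lemma~\ref{lem:ray} with $\Phi(S)=\pi_0\map_\dcat(P,S\otimes P)$.

(2)$\Rightarrow$(3). For any simplicial object $X_\bullet$, the simplicial space $\map_\dcat(P,X_\bullet)$ is permutable. By Theorem~\ref{thm:products},
\[
|\map_\dcat(I\otimes P,X_\bullet)|\simeq|\map_\dcat(P,X_\bullet)|^I\simeq\map_\dcat(I\otimes P,|X_\bullet|).
\]

(3)$\Rightarrow$(1) is clear.
\end{proof}

\begin{example}
In the animation of a finitary variety of algebras, the free algebra on one generator is projective. By Proposition~\ref{prop:copowers}, the free algebra on countably many generators is projective exactly when the variety has Hagemann--Mitschke terms. By \cite{HM}, this means that it is congruence $n$-permutable for some $n$.

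This fails whenever some algebra has a nontrivial partial order for which all operations are monotone. Indeed, $a\leq b$ would give $b=p_1(b,a,a)\leq p_1(b,b,a)\leq\dots\leq a$. So it fails for monoids, commutative semirings and lattices.
\end{example}

The following is the analogue of \cite[Theorem 5.2.7]{BP}, with ordinary projectivity in place of strong projectivity.

\begin{theorem}\label{thm:recognition}
A cocomplete $\infty$-category $\dcat$ is equivalent to $\Model_\pcat$ for some permutable theory $\pcat$ if and only if it has a small set of objects which jointly detect equivalences and all of whose small coproducts are projective.
\end{theorem}
\begin{proof}
If $\pcat$ is a permutable theory, then by Theorem~\ref{thm:main} any set of generators of $\pcat$ has these properties in $\Model_\pcat$.

Conversely, let $\pcat\subset\dcat$ be the full subcategory of coproducts of the given objects. It is a theory, and it is permutable by Proposition~\ref{prop:copowers}. The restricted Yoneda functor $h\colon\dcat\to\Model_\pcat$ is conservative and preserves realizations. By Theorem~\ref{thm:main}, the inclusion of $\pcat$ extends to a realization-preserving functor $j\colon\Model_\pcat\to\dcat$, and $hj\simeq\id$.

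The resulting map $\map_\dcat(jX,Y)\to\map(X,hY)$ is an equivalence for representable $X$. It is then an equivalence for all $X$, since both sides take realizations to totalizations. Thus $j$ is a fully faithful left adjoint of a conservative functor, and so it is an equivalence.
\end{proof}

\subsection{Comparison with the Malcev condition}\label{ssec:comparison}

Implication algebras are the classical example of a $3$-permutable variety which is not Malcev \cite{Mit}. They have the following infinitary version.

\begin{example}\label{ex:implication}
For a set $S$, let $T(S)$ be the set of functions $\{0,1\}^S\to\{0,1\}$ which are bounded below by at least one projection. These functions include the projections and are closed under substitution. They therefore define a discrete single-sorted theory $\pcat$, whose $S$-ary operations are the elements of $T(S)$. The operations
\[
p_1(x,y,z)=(z\Rightarrow y)\Rightarrow x,\qquad p_2(x,y,z)=(x\Rightarrow y)\Rightarrow z
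\]
are bounded below by $x$ and $z$ respectively. They satisfy (\ref{eq:hm}), with $p_1(x,x,y)=\max(x,y)=p_2(x,y,y)$. Hence $\pcat$ is permutable.

A Malcev operation would satisfy $t(0,1,1)=t(1,1,0)=0$, so it could not be bounded below by a projection. Thus $\pcat$ is not Malcev.

Nor is $\pcat$ bounded. If it were, $\Model_\pcat$ would be presentable \cite[Corollary 3.5.11]{BP}, and the generator would be $\kappa$-compact for some $\kappa$. Every operation would then depend on fewer than $\kappa$ variables. But for every nonempty $S$, the maximum lies in $T(S)$ and depends on all of its variables.
\end{example}

In a Malcev theory, realizations also commute with pullbacks along effective epimorphisms \cite[Corollary 4.1.8]{BP}. Unlike the universal property, this does not extend.

\begin{proposition}
Let $\pcat$ be a permutable theory. Suppose that realization preserves all pullbacks of simplicial models along levelwise effective epimorphisms. Then $\pcat$ is Malcev.
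\end{proposition}
\begin{proof}
Fix $P\in\pcat$ and write $kP$ for the coproduct of $k$ copies of $\nu P$. Let $p,q\colon3P\to2P$ fold the first two and the last two summands respectively. Let $X_\bullet$ be the \v{C}ech nerve of $q$, and let $Y_\bullet$ be that of the fold map $\nabla\colon2P\to1P$. Both maps are split, so $|X_\bullet|\simeq2P$ and $|Y_\bullet|\simeq1P$.

The pair $(p,\nabla)$ is a map of arrows $q\to\nabla$. It has a section, given by including the last two summands of $3P$ and the last summand of $2P$. Hence $X_\bullet\to Y_\bullet$ is split. Pull it back along $Y_0\to Y_\bullet$. The pullback has $3P$ in degree zero, and by assumption its realization is $2P\times_{1P}2P$. Therefore $(p,q)\colon3P\to2P\times_{1P}2P$ is surjective on components after evaluation at $P$. Any preimage of a point lying over the pair of inclusions $(i_2,i_1)$ is a Malcev operation on $P\in\pcat^\op$.
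\end{proof}

\section{Colimits in the absence of permutability}

For a theory which is not permutable, realizations of models cannot always be computed pointwise, but they might still exist. We show in \S\ref{ssec:badtheory} that they need not, and in \S\ref{ssec:badmonad} that monadicity over spaces does not guarantee cocompleteness either. We treat compact Hausdorff spaces in \S\ref{ssec:chaus}.

\subsection{A theory whose models are not cocomplete}\label{ssec:badtheory}

We construct a theory whose free algebras are small, but which has arbitrarily large abelian group objects generated by one element. The axioms prevent the output of one operation from being usefully fed into another. In an abelian group object, this restriction is evaded by taking sums of unboundedly many outputs.

\begin{construction}
For each ordinal $\alpha\geq1$ we define a set $I_\alpha$ and a cardinal $w_\alpha$. If $\alpha$ is finite, let $I_\alpha=\{1,2\}$ and $w_\alpha=2$. If $\alpha$ is infinite, let $I_\alpha$ be the set of finite subsets of $\alpha\setminus\{0\}$, and let $w_\alpha=|\alpha|$.

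In this subsection, an \emph{algebra} is a pointed set $(X,0)$ with operations $f_\alpha\colon X^{I_\alpha}\to X$ for all $\alpha\geq1$, subject to two axioms. Call an element \emph{decomposable} if it is a value of some $f_\alpha$. The axioms are:
\begin{enumerate}
\item[(A1)] $f_\alpha(x)=0$ if the family $x$ takes fewer than $w_\alpha$ distinct values;
\item[(A2)] $f_\alpha(x)=f_\alpha(x')$ if, for each $i\in I_\alpha$, either $x_i=x_i'$ or both $x_i$ and $x_i'$ are decomposable.
\end{enumerate}
In particular $0$ is decomposable. Homomorphisms are pointed maps which preserve all the operations.
\end{construction}

\begin{lemma}
There is a free algebra $F(S)$ on every set $S$, and $F(\emptyset)=\{0\}$.
\end{lemma}
\begin{proof}
Let $F(S)$ be the disjoint union of $S$, a point $0$, and the collection of pairs $(\alpha,u)$ in which $u\colon I_\alpha\to S\sqcup\{0\}$ takes at least $w_\alpha$ values. This is a set, because only those $\alpha$ with $w_\alpha\leq|S|+1$ contribute. For $x\in F(S)^{I_\alpha}$, let $\bar x$ be obtained by replacing each entry outside $S$ by $0$. Define $f_\alpha(x)=(\alpha,\bar x)$ if $\bar x$ takes at least $w_\alpha$ values, and $f_\alpha(x)=0$ otherwise. Axiom (A1) holds since $\bar x$ takes no more values than $x$. Axiom (A2) holds since no element of $S$ is decomposable.

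A map $g$ from $S$ to an algebra has at most one homomorphic extension, given by $g(0)=0$ and $g(\alpha,u)=f_\alpha(g\circ u)$. This extension satisfies
\[
g(f_\alpha(x))=f_\alpha(g\circ\bar x)=f_\alpha(g\circ x).
\]
The first equality holds by definition or by (A1), and the second by (A2). So it is a homomorphism.
\end{proof}

Let $\pcat$ be the ordinary category of free algebras. It is a theory, generated by $P=F(\pt)$.

\begin{lemma}\label{lem:large}
Let $\lambda$ be an infinite cardinal, and let $A$ be the $\FF_2$-vector space with basis $\{e_\beta:\beta<\lambda\}$. There is an algebra structure on $(A,0)$ in which every $f_\alpha$ is additive and
\[
f_\alpha(e_0,0)=e_\alpha\quad(1\leq\alpha<\omega),\qquad
f_\alpha\Big(\big(\textstyle\sum_{\beta\in i}e_\beta\big)_{i\in I_\alpha}\Big)=e_\alpha\quad(\omega\leq\alpha<\lambda).
\]
\end{lemma}
\begin{proof}
For $\alpha\geq\lambda$, put $f_\alpha=0$. For finite $\alpha$, put $f_\alpha(a,b)=c(a+b)e_\alpha$, where $c$ is the coefficient of $e_0$.

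Let $\omega\leq\alpha<\lambda$. Define $V_\alpha\subset A^{I_\alpha}$ to consist of the families $(a_i)$ for which there exist $B\subset\lambda$ with $|B|<|\alpha|$ and an integer $d$ such that
\[
|\supp(a_i)\setminus B|\leq d\qquad\text{for all }i\in I_\alpha.
\]
This is a linear subspace. It does not contain the family $\varepsilon=(\sum_{\beta\in i}e_\beta)_i$, because $\alpha\setminus B$ is always infinite. Choose a linear functional $\varphi_\alpha$ which vanishes on $V_\alpha$ and has $\varphi_\alpha(\varepsilon)=1$. Put $f_\alpha(a)=\varphi_\alpha(a)e_\alpha$.

The decomposable elements are $0$ and the $e_\beta$ with $\beta\geq1$. The functional $c$ vanishes on these, so both axioms hold for finite $\alpha$. Now let $\omega\leq\alpha<\lambda$. A family with fewer than $|\alpha|$ values lies in $V_\alpha$, as we may take $B$ to be the union of their supports. This gives (A1). The difference of two families as in (A2) lies in $V_\alpha$, with $B=\emptyset$ and $d=2$. This gives (A2).
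\end{proof}

\begin{theorem}\label{thm:badtheory}
For every $k\geq1$, the tensor $S^k\otimes\nu P$ does not exist in $\Model_\pcat$. Consequently $\Model_\pcat$ lacks some finite colimits and some geometric realizations, and evaluation at $P$ has no left adjoint.
\end{theorem}
\begin{proof}
Suppose that the tensor exists. It is then a model $L$ with a map $\eta\colon S^k\to L(P)$ such that, for every model $Y$, each map $S^k\to Y(P)$ factors through $\eta$ via a map of models $L\to Y$.

The operations $f_\alpha$ act naturally on $Y(P)$ for every model $Y$. Let $o\in L(P)$ be the image of the contractible space $L(F(\emptyset))$ under the map induced by $P\to F(\emptyset)$. By (A1), the unary operation $x\mapsto f_\alpha(x,x,\dots)$ is the composite $P\to F(\emptyset)\to P$. Hence $f_\alpha(z,z,\dots)$ lies in the component of $o$ for every $z\in L(P)$.

Choose an infinite cardinal $\lambda>|\pi_k(L(P),o)|$, and let $A$ be as in Lemma~\ref{lem:large}. Since its operations are additive, $Q\mapsto\Hom(Q,A)$ is a product-preserving functor from $\pcat^\op$ to abelian groups. Taking Eilenberg--Mac\,Lane spaces preserves products, so we obtain a model
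\[
Y(Q)=K(\Hom(Q,A),k).
\]
At every basepoint, $\pi_kY(P)$ is canonically $A$, with the given operations. The class $e_0\in\pi_kY(P)$ provides a map $g\colon L\to Y$.

For $z\in L(P)$, let $H_z\subset A$ be the image of $\pi_k(L(P),z)$ under $g$. This subgroup depends only on the component of $z$. Naturality of the operations gives
\[
f_\alpha\big(H_z^{I_\alpha}\big)\subset H_o\qquad\text{for all }z\text{ and }\alpha.
\]
Taking $z$ in the image of $\eta$, we have $e_0\in H_z$. Hence $e_\alpha=f_\alpha(e_0,0)\in H_o$ for $1\leq\alpha<\omega$. Now take $z=o$. Since $H_o$ is a subgroup, Lemma~\ref{lem:large} and transfinite induction give $e_\alpha\in H_o$ for all $1\leq\alpha<\lambda$. Thus $|H_o|\geq\lambda$, contrary to the choice of $\lambda$.

For the last sentence, note that $S^1\otimes\nu P$ would be the coequalizer of two copies of the identity of $\nu P$. It would also be the realization of $\nu((\Delta^1/\partial\Delta^1)_\bullet\otimes P)$, and the value at $S^1$ of a left adjoint to evaluation.
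\end{proof}

\subsection{A monad on spaces whose algebras are not cocomplete}\label{ssec:badmonad}

The example in this subsection is an $\infty$-category of algebras for an endofunctor.

\begin{recollection}\label{rec:algebras}
For $G\colon\Spc\to\Spc$, let $\Alg(G)$ be the $\infty$-category of pairs $(Y,b\colon GY\to Y)$. We use the following facts about this lax equalizer, from \cite[Proposition II.1.5]{NS} and its dual. The space of maps $(X,a)\to(Y,b)$ is the equalizer of
\[
u\mapsto u\circ a,\quad u\mapsto b\circ G(u)\colon\quad\map(X,Y)\rightrightarrows\map(GX,Y).
\]
The forgetful functor $U\colon\Alg(G)\to\Spc$ is conservative. If $G$ preserves the colimit of the underlying diagram of a diagram of algebras, then that diagram has a colimit which is preserved by $U$.

The last condition holds for $U$-split simplicial objects. By the monadicity theorem \cite[Theorem 4.7.3.5]{HA}, $U$ is therefore monadic as soon as it has a left adjoint.
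\end{recollection}

\begin{construction}
For a space $X$, consider the free homotopy classes of loops in $X$ which vanish in $H_1(X;\ZZ)$. Let $C(X)$ be the pointed set obtained from these by adjoining a basepoint and identifying all nullhomotopic loops with it. Thus the other elements of $C(X)$ are the nontrivial conjugacy classes of $\pi_1$ that lie in the commutator subgroup, over all components of $X$.

Let $V(X)$ be the $\FF_2$-vector space with basis the power set of $C(X)$, made functorial by direct images. Finally, let $G(X)=BV(X)$ be its classifying space. This defines an endofunctor $G$ of $\Spc$, with a natural basepoint.
\end{construction}

\begin{theorem}\label{thm:badmonad}
The $\infty$-category $\Alg(G)$ is monadic over $\Spc$, but does not admit all pushouts.
\end{theorem}
\begin{proof}
The space $GX$ has abelian fundamental group, so $C(X)\to C(X\sqcup GX)$ is a bijection. Hence $GX\to G(X\sqcup GX)$ is an equivalence. Make $X\sqcup GX$ an algebra using the inverse of this equivalence followed by the inclusion of $GX$. By Recollection~\ref{rec:algebras}, a map from this algebra to $(Y,b)$ consists of maps $u\colon X\to Y$ and $v\colon GX\to Y$ together with a homotopy $v\simeq b\circ G(u)$. The space of such data is $\map(X,Y)$. Thus $U$ has a left adjoint and is monadic.

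Every algebra $(Y,b)$ has the natural basepoint $b(\ast)$. Consider the functor
\[
\Psi(Y,b)=\Omega_{b(\ast)}Y\simeq\ast\times_YY^{S^1}.
\]
It is a pullback of the functors corepresented by the free algebras on $\emptyset$, $\pt$ and $S^1$. If $\Alg(G)$ had pushouts, then $\Psi$ would be corepresentable, and its $\infty$-category of elements would have an initial object. An element of $\Psi$ is a space $Y$ with a map $GY\vee S^1\to Y$. The $\infty$-category of elements is therefore $\Alg(G')$, where $G'Y=GY\vee S^1$.

Suppose that $(Z,c)$ is initial in $\Alg(G')$. Then $c$ is an equivalence, by Lambek's argument, which we recall. There is a map of algebras $h\colon(Z,c)\to(G'Z,G'c)$. Initiality gives $ch\simeq\id$, and then $hc\simeq G'(c)G'(h)\simeq\id$.

It follows that $Z$ is connected, with fundamental group the free product $V(Z)\ast\langle\tau\rangle$, where $\tau$ has infinite order. The commutators $[v,\tau]$ for nonzero $v\in V(Z)$ are nontrivial. They are also pairwise nonconjugate. Indeed, for distinct nonzero $v$ and $v'$ there is a functional $V(Z)\to\FF_2$ with $v\mapsto1$ and $v'\mapsto0$, and the induced map to $\FF_2\ast\langle\tau\rangle$ kills $[v',\tau]$ but not $[v,\tau]$. Therefore
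\[
|C(Z)|\geq|V(Z)\setminus\{0\}|\geq2^{|C(Z)|},
\]
which is impossible.
\end{proof}

\subsection{Compact Hausdorff spaces}\label{ssec:chaus}

In this subsection $\pcat$ is the category of Stone--\v{C}ech compactifications $\beta S$ of sets. It is a theory generated by the point, and it is not bounded \cite[Example 3.5.8]{BP}. Its only finitary operations are projections, so it is not permutable. We will construct colimits in $\Model_\pcat$ out of limits, using the following form of the adjoint functor theorem.

\begin{lemma}\label{lem:dense}
Let $\ccat$ be a complete, locally small $\infty$-category. Suppose that there is an essentially small full subcategory $\gcat$ such that every object of $\ccat$ is the limit of a small diagram in $\gcat$. Then $\ccat$ is cocomplete.
\end{lemma}
\begin{proof}
Let $X$ be a small diagram in $\ccat$. The $\infty$-category $\ccat_{X/}$ of cocones is locally small and complete, with limits computed in $\ccat$. The cocones with vertex in $\gcat$ span an essentially small full subcategory $\gcat_{X/}$. Let $L$ be the limit of its inclusion into $\ccat_{X/}$.

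Given any cocone, write its vertex as a limit of objects of $\gcat$. This expresses the cocone as the limit of a diagram in $\gcat_{X/}$, so it receives a map from $L$. A complete, locally small $\infty$-category with a weakly initial object has an initial object \cite[Proposition 2.3.2]{NRS}. Hence $X$ has a colimit.
\end{proof}

Let $U\colon\Model_\pcat\to\Spc$ be evaluation at the point. It is conservative and preserves limits. It is corepresented by $\nu(\pt)$, which is also the terminal model. A compact Hausdorff space $Z$ determines the model $\beta S\mapsto Z^S$, which we again denote by $Z$. This assignment extends $\nu$ and preserves limits.

Call a simplicial compact Hausdorff space $M$ \emph{Kan} if its underlying simplicial set is a Kan complex. Its pointwise realization $|M|$ is then a model \cite[Proposition 3.1.7]{BP}, and every model is of this form \cite[Theorem 3.4.2]{BP}. Below, a \emph{codirected poset} is a small nonempty poset in which any two elements have a lower bound.

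\begin{lemma}\label{lem:surjective}
Let $\{Y_i\to Z_i\}$ be a diagram of maps of models, indexed by a codirected poset $I$. If each $UY_i\to UZ_i$ is surjective on $\pi_0$, then so is $U(\lim Y_i)\to U(\lim Z_i)$.
\end{lemma}
\begin{proof}
A point of $U(\lim Z_i)$ is a map from the terminal model. Pulling back along it, we reduce to showing that $U(\lim Y_i)$ is nonempty whenever every $UY_i$ is.

Choose a map $\nu(\pt)\to Y_j$ for each $j\in I$. By left Kan extension from the set of objects of $I$, these determine a map to the diagram $Y$ from the diagram
\[
i\mapsto\coprod_{j\leq i}\nu(\pt)\simeq\beta\{j\in I:j\leq i\}.
\]
The limit of the latter is the intersection of a codirected family of nonempty closed subsets of $\beta I$. It is nonempty by compactness.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $Q=\lim_iM_i$ be a limit of simplicial compact Hausdorff spaces indexed by a codirected poset, with $Q$ and all $M_i$ Kan. Then $|Q|\simeq\lim_i|M_i|$ in $\Model_\pcat$.
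\end{lemma}
\begin{proof}
A simplicial space satisfying the Kan condition is a hypercovering of its realization \cite[Corollary A.5.6.4]{SAG}. Hence, for every $k\geq 0$, the map from $(M_i)_k$ to the $k$th matching object of $M_i$ over $|M_i|$ is surjective on $\pi_0U$. Matching objects are finite limits, so they commute with $U$ and with the limit over $i$.

Put $Z=\lim_i|M_i|$. By Lemma~\ref{lem:surjective}, $UQ$ is a hypercovering of $UZ$. Hypercoverings of spaces are colimit diagrams, so $U|Q|\to UZ$ is an equivalence. The result follows because $U$ is conservative.
\end{proof}

\begin{lemma}\label{lem:metrizable}
Every Kan simplicial compact Hausdorff space $Q$ is the limit of a diagram, indexed by a codirected poset, of Kan simplicial compact metrizable spaces.
\end{lemma}
\begin{proof}
By a \emph{metrizable quotient} we mean a levelwise surjection from $Q$ to a simplicial compact metrizable space. Up to isomorphism these form a small poset, with $M'\leq M$ when $Q\to M$ factors through $M'$. Every countable family has a lower bound, namely the image of $Q$ in the product.

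A continuous function $g\colon Q_k\to[0,1]$ defines a simplicial map
\[
Q_l\to[0,1]^{\Hom_\Delta([k],[l])},\qquad q\mapsto(g(\theta^\ast q))_\theta.
\]
Its image is a metrizable quotient through which $g$ factors. So metrizable quotients separate points, and by compactness $Q$ is their limit. It remains to find a Kan metrizable quotient below any given metrizable quotient $M$.

For a horn $\Lambda\subset\Delta^k$, let $M[\Lambda]$ be the compact metrizable space of maps $\Lambda\to M$. We have $Q[\Lambda]=\lim_{M'\leq M}M'[\Lambda]$. By compactness, the image of $Q[\Lambda]$ in $M[\Lambda]$ is the intersection of the images of the $M'[\Lambda]$. These images are closed and $M[\Lambda]$ is second countable, so countably many of them have the same intersection. There are only countably many horns. We can therefore choose a single $M'\leq M$ such that every horn in $M$ which lifts to $M'$ also lifts to $Q$. Since $Q$ is Kan, every such horn has a filler in $M$.

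Iterating gives a tower $M=M^0\leftarrow M^1\leftarrow\cdots$, whose limit $M^\infty$ is again a metrizable quotient. Given a horn in $M^\infty$, the fillers of its image in $M^r$ form a nonempty compact space for each $r$. The limit of these spaces is nonempty, and any point of it is a filler in $M^\infty$. Thus $M^\infty$ is Kan.
\end{proof}

\begin{theorem}\label{thm:chaus}
For the theory $\pcat$ of compact Hausdorff spaces, $\Model_\pcat$ is cocomplete and $U\colon\Model_\pcat\to\Spc$ is monadic.
\end{theorem}
\begin{proof}
The $\infty$-category $\Model_\pcat$ is complete and locally small. Let $\gcat$ be the full subcategory spanned by the realizations of Kan simplicial compact metrizable spaces. It is essentially small. Every model is the realization of a Kan simplicial compact Hausdorff space, so by Lemmas~\ref{lem:metrizable} and~\ref{lem:limit} it is the limit of a small diagram in $\gcat$. Lemma~\ref{lem:dense} now shows that $\Model_\pcat$ is cocomplete. For any theory whose models are cocomplete, evaluation at the generators is monadic \cite[Proposition 8.1.3]{BP}.
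\end{proof}

\end{document}
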